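# Thermal Logic Circuits: Reliable computation with phonons at any temperature bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** A computer needs gates that keep working when many of them are wired together. We construct networks of classical anharmonic oscillators, powered by two Langevin baths, and prove from their equations of motion that the local temperatures evaluate any prescribed Boolean circuit. The relative temperature difference $\delta$ of the baths may be arbitrarily small. No clock is used, and the settling time is linear in the circuit depth. Thermal fluctuations and the reaction of each gate on those that drive it are fully included. With $2M$ particles per gate, the error probability decays as $e^{-c\delta^2M}$. Thus $M$ need only grow logarithmically with the circuit size, while all other gate parameters stay fixed. The same device stores bits and approximates any continuous function of the input temperatures.

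An electronic circuit of a billion gates can be understood one gate at a time. The control of heat has not reached this stage, although its components have been accumulating for over two decades. Nonlinear lattices were shown to act as thermal rectifiers and transistors [1], and a nanoscale rectifier was built [2]. Wang and Li [3] then assembled Frenkel-Kontorova (FK) transistors into a repeater and NOT, AND and OR gates. Their evidence was numerical, for devices of a few transistors with supply temperatures in a ratio of nearly seven. A thermal memory followed [4], as did gates based on radiation, Josephson junctions, quantum dots and phononic rings [5].

The strongest general results known to us describe heat at a coarser level. Lipka-Bartosik, Perarnau-Llobet and Brunner [6] obtained universal logic from thermal machines governed by master equations. Their networks require an added clock to run autonomously. Lipka-Bartosik *et al.* [7] proved that reservoir networks with negative differential conductance approximate any continuous function. Their argument uses deterministic rate equations for three layers, which are decoupled by making the last link weak. AlMasri [8] derived lower bounds on the errors and dissipation of cascaded gates. These works leave open whether particles obeying Newton's laws, with reciprocal forces and thermal noise, can reliably run thermal circuits of arbitrary size and depth.

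In this Letter we prove that they can, for any two distinct positive supply temperatures. The key is to couple each gate to the *total* vibrational energy of the gates that drive it. After averaging over the oscillations, the reaction force shifts all frequencies of a driving gate equally. Heat flow inside that gate depends only on a frequency difference, so the reaction cancels even when it is as strong as the signal.

We use unit masses and $k_B=1$, and take the supplies to be $T_+=1$ and $T_-=1-\delta$, with $0<\delta<1$. A network is a directed graph without self-loops, whose $S$ vertices we call cells. Cell $v$ contains $M$ pairs of particles, with displacements $x_v,y_v\in\mathbb R^M$. The Hamiltonian is

$$
\begin{aligned}
H={}&\sum_v\Big[\frac{|\dot x_v|^2+|\dot y_v|^2}{2}+\frac{\omega_v^2}{2}\big(|x_v|^2+|y_v|^2\big)+\varepsilon\omega_v\big(2g_v\,x_v\!\cdot y_v+d_v|y_v|^2\big)\Big]\\
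&+\frac{\varepsilon M}{\delta}\sum_{u\to v}\frac{\lambda_{uv}}{\omega_v}\,\phi(Q_u-T_+-T_-)\,\phi(R_v-T_+),
\end{aligned}\tag{1}
$$

where

$$Q_v=\omega_v^2(|x_v|^2+|y_v|^2)/M,\qquad R_v=\omega_v^2|y_v|^2/M .$$

We take $\omega_v^2\in\{1,2,3,5,7\}$, with different values on linked cells. Fix $0<\kappa\le1/16$ and put $L=30/\kappa$. The fixed smooth function $\phi$ satisfies $\phi(r)=r$ for $|r|\le L$ and $\phi'(r)=0$ for $|r|\ge2L$. A link is therefore a quartic potential that saturates at large amplitude.

Each $y$ particle is attached to a Langevin bath at $T_+$ with friction $\varepsilon$. Each $x$ particle is attached to one at $T_-+\delta b_v$ with friction $\varepsilon\kappa$. All noises are independent. We measure time by $s=\varepsilon t$ and use two kinds of cell:

- A *gate* has $g_v=1$ and $b_v=0$, so it touches only the two supplies.
- An *input terminal* has $g_v=d_v=0$ and no incoming link. Its bath carries the signal $b_v\in[0,1]$, with $|db_v/ds|\le1$.

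The instantaneous temperature of a cell is $\Theta_v=|\dot x_v|^2/M$. Its expectation $T_v$ is the kinetic temperature, as in Ref. [3]. The initial state is arbitrary, and $ME$ denotes a bound on the initial harmonic energy of each cell.

**Theorem 1.** *For each $\eta\in(0,1/4]$ there are positive $\kappa,\lambda,\tau,c,C$, depending only on $\eta$, and for each $\delta$ an $\varepsilon_0(\eta,\delta)>0$, with the following property. Take any acyclic circuit of NOR gates with fan-in and fan-out at most two, $S$ vertices and depth $D$. Build the network (1) with $d_v=0$, $\lambda_{uv}=\lambda$ and $0<\varepsilon\le\varepsilon_0$. Hold each input bath at $T_-$ for '0' or at $T_+$ for '1'. Let $\hat T_v\in\{T_-,T_+\}$ encode the Boolean value of vertex $v$. Then at every time $s\ge D\tau+C\ln[(2+E)/\delta]$, and in the unique stationary state,*

$$\Pr\Big(\max_v|\Theta_v-\hat T_v|>\frac{\eta\delta}{2}\Big)\le CS\Big(D+\ln\frac2\delta\Big)e^{-c\delta^2M}.\tag{2}$$

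*If $M\ge C\delta^{-2}\ln(2S/\delta)$, then also $|T_v-\hat T_v|\le\eta\delta$ for every $v$.*

Each cell here has at most four links, so five frequencies suffice. Every single-output circuit of bounded fan-in can be put in this form at the cost of constant factors in size and depth [9].

To see how a gate works, let $z_v$ be the $2\times M$ matrix with rows $x_v,y_v$, let $\theta_v=\omega_vt$, and define

$$Z_v=\frac{e^{i\theta_v}}{\sqrt2}(\omega_vz_v+i\dot z_v),\qquad N_v=\frac{Z_vZ_v^\dagger}{M},\qquad B_v=\frac{Z_vZ_v^T}{M}.$$

The harmonic energy per pair is $e_v=\operatorname{tr}N_v$. Omitting the cell index, we have exactly

$$
\begin{aligned}
Q&=\operatorname{tr}N+\operatorname{Re}(e^{-2i\theta}\operatorname{tr}B),\\
R&=N_{yy}+\operatorname{Re}(e^{-2i\theta}B_{yy}),\\
\Theta&=N_{xx}-\operatorname{Re}(e^{-2i\theta}B_{xx}).
\end{aligned}\tag{3}
$$

Define the reduced state, the signal and the detuning of a cell by

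$$P_v=\frac{N_v-T_-\mathbb 1}{\delta},\qquad\sigma_v=\operatorname{tr}P_v-1,\qquad\Delta_v=d_v+\sum_{u\to v}\lambda_{uv}\sigma_u .$$

We shall prove that $P_v$ closely follows

$$\frac{dP}{ds}=AP+PA^\dagger+\operatorname{diag}(\kappa b,1),\qquad A=-\frac\Gamma2-i\begin{pmatrix}0&g\\g&\Delta\end{pmatrix},\tag{4}$$

with $\Gamma=\operatorname{diag}(\kappa,1)$. The cells driven by $v$ do not appear in this equation.

For a gate at constant $\Delta$, the stationary off-diagonal equation in (4) gives a flow $J=\mathcal G\,(P_{yy}-P_{xx})$ from $y$ to $x$. The diagonal equations give $J=\kappa P_{xx}=1-P_{yy}$. Hence

$$P_{xx}=f(\Delta)\equiv\frac1{1+\kappa+\kappa/\mathcal G},\qquad \sigma=(1-\kappa)f(\Delta),\qquad\mathcal G=\frac{1+\kappa}{\Delta^2+(1+\kappa)^2/4}.\tag{5}$$

At resonance the $x$ particles are hot, since $f(0)\ge1-3\kappa/2$. A hot input detunes the $y$ particles, and the $x$ particles cool towards $T_-$. The transfer curve $(1-\kappa)f(\lambda\sigma_{\rm in})$ therefore shows the 'negative response' of Ref. [3]. For large $\lambda$ it also shows 'super response'.

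Several ingredients are known. Control by spectral matching is the principle of Refs. [1,3]. Three-terminal thermal transistors that need no negative differential thermal resistance appear in Ref. [10]. Reading an oscillator's energy through a quartic frequency shift is familiar from nondemolition measurement [11]. Our proof uses stochastic averaging [12], which Dymov carried out uniformly in the size of a lattice [13]. The new elements are the isolation of a whole heat-conducting gate from its load and the resulting guarantee for circuits.

Let $U(s,s')$ be the propagator of $A(s)$, and let $\|\cdot\|$ be the operator norm. Since $A+A^\dagger=-\Gamma$, any real function $\Delta(s)$ gives

$$\|U(s,s')\|\le e^{-\kappa(s-s')/2},\qquad\int_{s_1}^sU\Gamma U^\dagger\,ds'=\mathbb 1-U(s,s_1)U(s,s_1)^\dagger,\tag{6}$$

where $U=U(s,s')$ inside integrals. The precise form of (4) is as follows.

**Proposition.** *Fix $\kappa$, $\Lambda\ge1$ and $0<\mu\le\kappa/16$, and define $\tau$ by $e^{-\kappa\tau}=\mu/4$. There are $c,C>0$ depending only on $\kappa,\Lambda,\mu$, and $\varepsilon_0>0$ depending also on $\delta$, such that the following holds for $\varepsilon\le\varepsilon_0$. Take any network, possibly with cycles, having at most $\Lambda$ links per cell and $|\lambda_{uv}|,|d_v|\le\Lambda$. Let $I$ be a time interval that begins after $C\ln[(2+E)/\delta]$. Outside an event of probability at most*

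$$CS\big[|I|+\ln(2/\delta)\big]e^{-c\delta^2M},\tag{7}$$

*every cell satisfies, for all $s\in I$:*

*(a) $\big\|P(s)-\int_{s-\tau}^sU\operatorname{diag}(\kappa b,1)\,U^\dagger ds'\big\|\le\mu$;*

*(b) $|\Theta-T_--\delta P_{xx}|\le\mu\delta$;*

*(c) $\sigma(s)\ge-1/4$, and on $[s-\tau,s]$ the signal is within $\mu$ of a function $\tilde\sigma$ with $|d\tilde\sigma/ds|\le4$.*

*For constant inputs there is a unique stationary state, and the law of the network converges to it.*

*Proof.* Constants may change from line to line. Only those written $C_\delta$ depend on $\delta$, and none depends on $M$, $S$ or $\varepsilon$.

The force on a cell is $-\omega^2z-2\varepsilon\omega Kz$, where

$$
\begin{aligned}
K_v&=\Phi_v\mathbb 1+\begin{pmatrix}0&g_v\\g_v&d_v+\Psi_v\end{pmatrix},\\
\Psi_v&=\delta^{-1}\phi'(R_v-T_+)\sum_{u\to v}\lambda_{uv}\,\phi(Q_u-T_+-T_-),\\
\Phi_v&=\delta^{-1}\phi'(Q_v-T_+-T_-)\sum_{v\to w}\lambda_{vw}\frac{\omega_v}{\omega_w}\,\phi(R_w-T_+).
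\end{aligned}
$$

Thus $\Psi$ is the incoming signal and $\Phi$ is the reaction of the load. Put $\mathcal A=-\Gamma/2-iK$ and $\mathcal D=\operatorname{diag}(\kappa(T_-+\delta b),T_+)$, and let $*$ denote entrywise conjugation. The Langevin equations are exactly

$$dZ=(\mathcal AZ-e^{2i\theta}\mathcal A^*Z^*)\,ds+ie^{i\theta}\mathcal D^{1/2}dW,\tag{8}$$

where $W$ is a $2\times M$ matrix of real Brownian motions. Itô's formula gives

$$
\begin{aligned}
dN&=\big[\mathcal AN+N\mathcal A^*+\mathcal D-e^{2i\theta}\mathcal A^*B^*-e^{-2i\theta}B\mathcal A\big]ds+dm^N,\\
dB&=\big[\mathcal AB+B\mathcal A-e^{2i\theta}(\mathcal A^*N^*+N\mathcal A^*+\mathcal D)\big]ds+dm^B.
\end{aligned}\tag{9}
$$

Each entry of the martingales $m_v^N,m_v^B$ has quadratic variation at most $Ce_v/M$ per unit time.

*Step 1: a rough energy bound.* Because $\phi$ is bounded and $\phi'$ has compact support, the anharmonic force on a cell has Euclidean norm at most $C\varepsilon\sqrt M/\delta$. Without this force and the noise, each pair obeys $\ddot z=-\Omega^2z-\varepsilon\Gamma\dot z$, with $\Omega^2=\omega^2\mathbb 1+O(\varepsilon)$. For small $\varepsilon$, the function $V=(|\dot z|^2+z\cdot\Omega^2z+\varepsilon\kappa\,z\cdot\dot z)/2$ satisfies

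$$\dot V\le-\frac{\varepsilon\kappa}{2}\big(|\dot z|^2+z\cdot\Omega^2z-\varepsilon|z||\dot z|\big)\le-\frac{\varepsilon\kappa}2V .$$

This linear motion therefore multiplies the Euclidean norm $|Z|$ by at most $2e^{-\kappa s/4}$ in time $s$. Let $Z^0$ solve the linear equation with noise, starting from zero. Variation of constants gives

$$|Z-Z^0|\le\sqrt M\big(2\sqrt E\,e^{-\kappa s/4}+C/\delta\big).$$

On a unit interval $[j,j+1]$, Gronwall's inequality applied to the linear version of (8) gives

$$\sup|Z^0|\le C|Z^0(j)|+C\sup_s\Big|\int_j^se^{i\theta}\mathcal D^{1/2}dW\Big|.$$

Both $Z^0(j)$ and the integral are centered Gaussian vectors in $\mathbb R^{4M}$ with covariance at most $C$. For each of them the mean of $e^{c|\cdot|^2}$ is at most $e^M$. By the Markov and Doob inequalities, after time $C\ln(2+E)$,

$$\Pr\Big(\sup_{[j,j+1]}e_v>C\delta^{-2}\Big)\le2e^{-M},\qquad\langle e_v^2\rangle\le C\delta^{-4}.\tag{10}$$

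For constant inputs, the moment bound gives a stationary state by the Krylov-Bogoliubov argument. Every velocity is driven by noise, so the linear system has nondegenerate Gaussian transition laws. The added force is bounded, so by Girsanov's theorem the true transition laws are equivalent to these, and hence to each other. Doob's theorem [14] states that this implies uniqueness of the stationary state and convergence of the probability of every event.

*Step 2: averaging.* Express $Q$ and $R$ by (3), and regard the five phases $\omega t$ as independent angles. The drift in (9) is then a smooth function $F_v(\theta,G)$, where $G$ lists $b_v$ and the matrices $N,B$ of $v$ and its neighbors. It is a sum of boundedly many terms, each containing at most two angles. Let $\overline F_v$ be its average over the angles.

For two of our frequencies $\omega\ne\omega'$ and integers $(k,l)\ne(0,0)$, the number $k^2\omega^2-l^2\omega'^2$ is a nonzero integer. Hence

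$$|k\omega+l\omega'|\ge\frac1{3(|k|+|l|)}.$$

Dividing Fourier coefficients by $i(k\omega+l\omega')$ therefore yields a smooth function $\chi_v$ with $(\omega\cdot\partial_\theta)\chi_v=F_v-\overline F_v$.

On $[j,j+1]$, stop the process if some energy exceeds the bound in (10). Until then, the drift of $G$ and the derivatives of $\chi_v$ up to second order are bounded by $C_\delta$. Since $d\theta/ds=\omega/\varepsilon$, Itô's formula for $\varepsilon\chi_v$ writes $\int_j^s(F_v-\overline F_v)\,ds'$ as a term bounded by $C_\delta\varepsilon$ plus a martingale of quadratic variation at most $C_\delta\varepsilon^2/M$.

Define the continuous remainder $r_v=(r_v^N,r_v^B)$ by

$$d(N_v,B_v)=\overline F_v\,ds+dr_v .$$

For a continuous real martingale starting at zero, the probability of reaching $\pm a$ with quadratic variation at most $q$ is at most $2e^{-a^2/2q}$. Apply this to the martingale just obtained and to $m^N,m^B$. Let $\rho\in(0,1)$ be a constant, chosen below independently of $\delta$, and take $\varepsilon_0$ so that $C_\delta\varepsilon_0$ is a small multiple of $\rho\delta$. Except with probability $CSe^{-c\delta^2M}$, all cells then satisfy on $[j,j+1]$

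$$e_v\le C\delta^{-2},\qquad\operatorname{osc}r_v\le1,\qquad\operatorname{osc}r_v\le\rho\delta\ \text{ if }\sup e_v\le L.\tag{11}$$

Here osc is the largest norm of an increment. We require (11) on all unit intervals covering $I$ and a preceding period of length $C\ln(2/\delta)$. The probability that this fails is bounded by (7). The rest of the proof is pathwise.

We need one elementary estimate. Suppose a linear equation is forced by $dr$, its generator has norm at most $\ell$, and its propagator has norm at most $e^{-\kappa(s-s')}$. If $\operatorname{osc}r\le a$ on every unit interval, then the contribution of $r$ to the solution is at most

$$3(1+\ell)a/\kappa.\tag{12}$$

Indeed, integration by parts bounds the contribution of a unit interval ending at $s_2$ by $(1+\ell)ae^{-\kappa(s-s_2)}$, and we sum over the intervals.

*Step 3: cancellation of the reaction.* In the trace of the first equation in (9), the anharmonic terms add up to

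$$-\Phi_v\,\partial_{\theta_v}Q_v-\Psi_v\,\partial_{\theta_v}R_v .$$

This is a total $\theta_v$ derivative, because the neighbors of $v$ depend on other angles. Its average vanishes, and so

$$de_v=(\operatorname{tr}\mathcal D-\operatorname{tr}\Gamma N_v)\,ds+d\operatorname{tr}r^N_v .$$

The drift is at most $2-\kappa e_v$. By (11) and (12), after a time $C\ln(2/\delta)$ every cell has $e_v\le15/\kappa=L/2$. From then on the last bound in (11) applies.

Equation (3) now gives $0\le R_v\le Q_v\le2e_v\le L$ for all values of the angles, so $\phi$ acts as the identity. Then $K_v$ does not depend on $\theta_v$, and all terms of (9) with a factor $e^{\pm2i\theta_v}$ average to zero. Moreover $d_v+\overline\Psi_v=\Delta_v$. The reaction $\overline\Phi_v\mathbb 1$ commutes with $N_v$ and drops out of its equation. We obtain

$$
\begin{aligned}
dP&=[AP+PA^\dagger+\operatorname{diag}(\kappa b,1)]\,ds+\delta^{-1}dr^N,\\
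dB&=[AB+BA-2i\overline\Phi B]\,ds+dr^B,
\end{aligned}\tag{13}
$$

where $\overline\Phi_v=\sum_{v\to w}\lambda_{vw}(\omega_v/\omega_w)(P_{w,yy}-1)$ is real. By (6), both equations have propagators bounded by $e^{-\kappa(s-s')}$.

*Step 4: the error terms.* Suppose $\|P_u\|\le q$ for all cells throughout $[s-\tau,s]$. Then $\|A\|\le C(1+q)$. By (12) and (13), the left side of (a) is at most

$$\mu q/4+C_1\rho(1+q),$$

where $C_1$ depends only on $\kappa$ and $\Lambda$. Choose $\rho$ with $C_1\rho\le\mu/8$. The integral in (a) lies between $0$ and $\mathbb 1$ by (6), so $\|P(s)\|\le5/4+q/4$.

Step 3 allows us to start from $q=C/\delta$. After $C\ln(2/\delta)$ iterations, each taking time $\tau$, we reach $q=2$. The bound above is then less than $\mu$, which proves (a).

Now $\overline\Phi$ and $A$ are bounded by $C$. After a further time $C\ln(2/\delta)$, Eqs. (12) and (13) give $\|B\|\le\mu\delta/2+C_2\rho\delta$, with $C_2$ independent of $\rho$. For small $\rho$, this and (3) prove (b).

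Finally, the trace of (13) reads

$$d\sigma=[-\kappa\sigma+(1-\kappa)(1-P_{yy})+\kappa b]\,ds+\delta^{-1}d\operatorname{tr}r^N .$$

Since $\|P\|\le2$, the drift has modulus at most $4$. Over a time $\tau$ the last term changes by at most $2\rho(\tau+2)$, which is below $\mu$ for small $\rho$. By (a), $1-P_{yy}\ge-\mu$. After one more time $\tau$, Eq. (12) therefore gives

$$\sigma\ge-5\mu/4-\mu/\kappa-7\rho/\kappa\ge-1/4$$

for small $\rho$. This proves (c). ∎

We now turn to the response of a gate, working outside the exceptional event of the Proposition. Constants in $O(\cdot)$ will depend only on $\kappa$. If two detunings differ by at most $a$, then (6) and variation of constants show that their propagators satisfy

$$\|U-\tilde U\|\le a\,(s-s')\,e^{-\kappa(s-s')/2}.\tag{14}$$

Suppose the detuning of a gate stays within $a$ of a constant $\Delta$ on $[s-\tau,s]$. Comparing (a) with the stationary solution (5) gives

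$$P_{xx}(s)=f(\Delta)+O(a+\mu),\qquad\sigma(s)=(1-\kappa)f(\Delta)+O(a+\mu).\tag{15}$$

For a terminal, $U$ is diagonal. If its input is constant on $[s-\tau,s]$, then both $P_{xx}$ and $\sigma$ equal $b+O(\mu)$.

For digital operation we set $\kappa=\eta/4$, $d_v=0$, $\lambda_{uv}=\Lambda=\lambda$ and $\mu=\lambda^{-2}$. We call a cell *off* if $|\sigma|\le\lambda^{-3/2}$ and *on* if $\sigma\ge1/2$. To prevent errors from accumulating, outputs must meet stricter standards. A cell is

- *cleanly off* if $|\sigma|\le\lambda^{-3/2}/2$ and $|\Theta-T_-|\le\eta\delta/2$;
- *cleanly on* if $\sigma\ge3/4$ and $|\Theta-T_+|\le\eta\delta/2$.

For large $\lambda$, a terminal held at $b=0$ is cleanly off, and one held at $b=1$ is cleanly on.

**Lemma.** *Let $\lambda$ be sufficiently large, depending only on $\eta$. Consider a gate with one or two inputs, and let $[s-\tau,s]\subset I$. If all inputs are off throughout this interval, the gate is cleanly on at time $s$. If one input is on throughout, the gate is cleanly off at time $s$, whatever the other input does.*

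*Proof.* In the first case $|\Delta|\le2\lambda^{-1/2}$. We have $1-3\eta/8\le f(0)\le1$ and $(1-\kappa)f(0)\ge27/32$. The claim follows from (15) and (b).

In the second case the detuning is large but may vary in time. By (c), $\Delta\ge\lambda/4$, and $\Delta$ is within $2/\lambda$ of a function $\tilde\Delta$ with $\tilde\Delta\ge\lambda/5$ and $|\tilde\Delta'|\le8\lambda$. A column $(\alpha,\beta)$ of the corresponding propagator $\tilde U$ obeys

$$\alpha'=-\tfrac\kappa2\alpha-i\beta,\qquad\beta'=-(\tfrac12+i\tilde\Delta)\beta-i\alpha .$$

Direct differentiation gives

$$
\begin{aligned}
(\alpha-\beta/\tilde\Delta)'&=-\tfrac\kappa2(\alpha-\beta/\tilde\Delta)+O(\lambda^{-1})(|\alpha|+|\beta|),\\
(\beta+\alpha/\tilde\Delta)'&=-(\tfrac12+i\tilde\Delta)(\beta+\alpha/\tilde\Delta)+O(\lambda^{-1})(|\alpha|+|\beta|).
\end{aligned}
$$

Integrate the first equation from the initial value $(0,1)$ and the second from $(1,0)$. Using (6) and (14), we find

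$$|U_{xy}|+|U_{yx}|\le O(\lambda^{-1})(1+s-s')\,e^{-\kappa(s-s')/2}.$$

Then (a) and the identity in (6) give

$$
\begin{aligned}
P_{xx}&=\int_{s-\tau}^s|U_{xy}|^2ds'+O(\mu)=O(\lambda^{-2}),\\
1-P_{yy}&=\kappa\int_{s-\tau}^s|U_{yx}|^2ds'+O(\mu)=O(\lambda^{-2}).
\end{aligned}
$$

Thus $|\sigma|=O(\lambda^{-2})$, which is below $\lambda^{-3/2}/2$ for large $\lambda$. The condition on $\Theta$ follows from (b). ∎

A single cell is therefore a NOR gate that restores its signal. All the devices of Ref. [3] follow. A cell with one input is a NOT gate, and two of these in series form a repeater. Inverting the output of a NOR gate gives OR, and inverting its inputs gives AND.

*Proof of Theorem 1.* Apply the Proposition with $I=[s-D\tau,s]$. The terminals are cleanly in their correct states throughout $I$. By the Lemma and induction, so is every gate of depth $k$ from time $s-(D-k)\tau$ to time $s$. This proves (2).

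Let $p$ be the right side of (2). Since $\Theta_v\le2e_v$, the Cauchy-Schwarz inequality and (10) give

$$|T_v-\hat T_v|\le\eta\delta/2+C\delta^{-2}\sqrt p.\tag{16}$$

Because $D\le S$, the last term is at most $\eta\delta/2$ once $M$ exceeds a sufficiently large multiple of $\delta^{-2}\ln(2S/\delta)$. Both (2) and the moment bound are uniform in $s$, so they pass to the stationary state. ∎

The exponent in (2) has the best order available to a Maxwellian register read at one instant. For $M$ Maxwellian velocities at $T_+$ or $T_-$, with densities $p_\pm$, the two error probabilities of any readout sum to at least

$$\frac12\Big(\int\sqrt{p_+p_-}\Big)^2=\frac12\Big[1-\frac{\delta^2}{(2-\delta)^2}\Big]^{M/2}\ge\frac12e^{-\delta^2M/4}\qquad(\delta\le1/2).$$

An error floor of this form was found in a Gaussian approximation in Ref. [8]. Theorem 1 shows that an entire interacting circuit attains its exponent up to a constant factor.

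The dissipation is also controlled. Take the smallest $M$ allowed by the last assertion of Theorem 1. The stationary heat current into the cold supply is at most $2\varepsilon\kappa M\delta$ per cell. The entropy produced per cell during one gate delay $\tau/\varepsilon$ is therefore at most $2\kappa\tau M\delta^2/T_-$. For $\delta\le1/2$ this is at most $C\ln(2S/\delta)$.

Since the Proposition allows cycles, the gates can also store information. Let two NOR gates $u$ and $v$ feed each other, each with one external input. Keep the external input of $u$ off, and turn that of $v$ on for a time $3\tau$. By the Lemma, $u$ is on and $v$ is off throughout the last third of this pulse.

Whenever this state has lasted for a time $\tau$, the Lemma shows that it holds cleanly, so by continuity it extends further. It therefore persists to the end of $I$, as long as the external input of $u$ stays off. The opposite bit is written symmetrically. By (7), the bit is held for a time $e^{c\delta^2M/2}$, except with probability $CS\ln(2/\delta)\,e^{-c\delta^2M/2}$.

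With unequal couplings the same cells perform analog computation. The next result is a counterpart of the approximation theorem of Ref. [7] at the level of particle dynamics, including fluctuations.

**Theorem 2.** *Let $h:[0,1]^n\to[0,1]$ be continuous and $\eta\in(0,1/4]$. There is a three-layer network with $n$ terminals such that, for every $\delta$, every $\varepsilon\le\varepsilon_0(h,\eta,\delta)$ and every $M\ge C(h,\eta)\,\delta^{-2}\ln(2/\delta)$, the stationary output temperature satisfies*

$$|T_{\rm out}-T_--\delta\,h(b)|\le\eta\delta\qquad\text{for all constant inputs }b\in[0,1]^n .$$

*Proof.* Take $\kappa=\eta/4$. Let $\tilde h$ be $h$ clipped to $[\eta/2,1-\eta/2]$, an interval contained in $(0,f(0))$. On $[0,\infty)$ the function $f$ decreases strictly to zero, so $f^{-1}\circ\tilde h$ is continuous.

For any continuous nonpolynomial $f$, linear combinations of the functions $f(d+\sum_i\lambda_ib_i)$ are uniformly dense among continuous functions on the cube [15]. We can therefore choose finitely many weights so that

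$$f\Big(\sum_j\lambda_{j,\rm out}\,(1-\kappa)\,f\big(d_j+\textstyle\sum_i\lambda_{ij}b_i\big)\Big)$$

is within $\eta/8$ of $\tilde h$ everywhere. Build this network with one frequency per layer. This fixes $S$ and $\Lambda$.

Now use the Proposition on an interval of length $2\tau$, and apply (15) layer by layer. Together with (b), it shows that $(\Theta_{\rm out}-T_-)/\delta$ differs from the displayed expression by $O(\Lambda^4\mu)$. Choose $\mu$ to make this at most $\eta/8$. As in (16), the exceptional event contributes at most $\eta\delta/4$ to the mean temperature. Clipping costs at most $\eta\delta/2$, so the total error is at most $\eta\delta$. ∎

Taking $h$ to be a steep ramp gives the ideal repeater of Ref. [3] to any accuracy, with any threshold and an arbitrarily narrow transition region.

In summary, classical phonons driven by any temperature difference can evaluate arbitrary Boolean circuits, store bits and approximate continuous functions. The reaction between gates cancels by symmetry, and fluctuations are overcome with a number of particles per gate that is logarithmic in the circuit size.

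The potential (1) is designed for this purpose, and our theorems do not cover the FK chains of Ref. [3]. The pairs within a cell are assumed identical, and linked cells are coupled collectively. We have not optimized the constants. The required quality factor $1/\varepsilon$, and with it the physical gate delay $\tau/\varepsilon$, depends on $\delta$ but not on the circuit. The two basic effects have been observed separately in nanomechanics: heat exchange between individual resonant modes [16], and the shift of one mode's frequency by another's energy [17]. Combining them in a single cell would be a natural first experiment.
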